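\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[lmargin=3.5cm,rmargin=3.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ac}{\mathcal{A}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\add}{\operatorname{add}}

\title{A short proof of the characterisation of higher torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

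\begin{document}

\begin{abstract}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian length category $\ac$. August, Haugland, Jacobsen, Kvamme, Palu and Treffinger showed that the $d$-torsion classes in $\mc$ are exactly the subcategories closed under $d$-extensions and $d$-quotients. We give a short, self-contained proof by translating each closure condition into a property of the trace functor. The proof involves no minimal morphisms and no classical torsion theory, and it only requires $\ac$ to be noetherian. As an application, we obtain a short proof that closure under $d$-extensions can be tested on indecomposable end terms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Dickson \cite{Dickson}, the torsion classes of an abelian length category are the subcategories closed under extensions and quotients. Higher homological algebra \cite{Iyama,Jasso} replaces the abelian category by a $d$-cluster tilting subcategory, and short exact sequences by exact sequences with $d$ middle terms. J{\o}rgensen defined torsion classes in this setting \cite{Jorgensen}, and the higher version of Dickson's theorem was established by August, Haugland, Jacobsen, Kvamme, Palu and Treffinger \cite[Theorem 1.1]{AHJKPT1}. It implies that the $d$-torsion classes form a complete lattice, and it underlies much of the later work on the subject \cite{AHJKPT2,BJS,Kvamme,Segovia}.

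The aim of this paper is to give a simpler proof of that result. For a subcategory $\uc$ and an object $M$, let $tM$ be the \textit{trace} of $\uc$ in $M$, that is, the largest subobject of $M$ which is a quotient of an object of $\uc$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\mc$ be a $d$-cluster tilting subcategory of a noetherian abelian category $\ac$, for instance of an abelian length category. The following are equivalent for a subcategory $\uc\subseteq\mc$:
\begin{enumerate}
\item $\uc$ is a $d$-torsion class.
\item $\uc$ is closed under $d$-extensions and $d$-quotients.
\item For all $M\in\mc$ and $U\in\uc$, the trace $tM$ lies in $\uc$ and $\Ext^d(U,tM)\to\Ext^d(U,M)$ is injective.
\end{enumerate}
\end{theorem}

For length categories, the equivalence of (1) and (2) is the theorem of \cite{AHJKPT1}. The proof given there, which is the only one we know of, relies on minimal $d$-cokernels and minimal $d$-extensions \cite{HJ} and on the comparison with classical torsion classes from \cite{AJST}. It also uses $d$-pullbacks, and a factorisation of an arbitrary morphism into a chain of left minimal weak cokernels followed by a monomorphism. We need none of these tools. Our proof rests on two observations, which to our knowledge are new.

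First, if $\uc$ is closed under $d$-quotients, then a single weak cokernel exhibits $tM$ as a direct summand of an object of $\uc$. This replaces the factorisation result and the construction of right $\uc$-approximations in \cite[Propositions 3.13 and 3.15]{AHJKPT1}. Second, if $\uc$ is a $d$-torsion class and $E$ is a $d$-extension with end terms in $\uc$, then the required equivalent $d$-extension in $\uc$ is just the subcomplex $tE$. Indeed, $tE$ and $(E/tE)[-1]$ are isomorphic in the derived category, while for degree reasons there is no non-zero morphism from the former to the latter. Hence $tE$ is exact. This treats all middle terms at once, and replaces the homotopy and minimality arguments of \cite[Lemma 3.10 and Proposition 3.11]{AHJKPT1}.

The remaining steps adapt known ideas, although no result about higher torsion classes is quoted in the proof. Condition (3) is close to \cite[Lemma 2.7(i)]{Jorgensen} and to the vanishing of $\Ext^{d-1}(U,M/tM)$ which appears in \cite[Theorem 1.1]{AJST} and \cite{AHJKPT2}. Shrinking the target of an approximation to its torsion part comes from \cite[Lemma 3.3]{AHJKPT1}. Injectivity on $\Ext^d$ is obtained by the Wakamatsu-type argument of \cite[Lemma 3.1]{Jorgensen} and \cite[Proposition 3.16]{AHJKPT1}. For splitting $d$-torsion classes, the complex of torsion subobjects of a $d$-extension is considered in \cite[Lemma 1.3]{BJS}.

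Condition (3) also yields a one-paragraph proof of a second result of the same authors \cite[Theorem 1.3]{AHJKPT1}.

\begin{theorem}[Theorem \ref{thm:indec}]\label{intro:indec}
Let $\mc$ be a $d$-cluster tilting subcategory of an abelian length category. A subcategory of $\mc$ which is closed under $d$-quotients, and under those $d$-extensions whose end terms are indecomposable, is closed under all $d$-extensions.
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{sec:background} contains the definitions and three standard lemmas on $d$-cluster tilting subcategories. Theorems \ref{intro:main} and \ref{intro:indec} are proved in Section \ref{sec:closure}.

\subsection*{Conventions and notation}
We fix an integer $d\geq 1$ and an essentially small abelian category $\ac$ which is noetherian, meaning that ascending chains of subobjects stabilise. As in \cite{AHJKPT1}, subcategories are full and closed under isomorphisms, finite direct sums and direct summands.

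We write $\Ext^i(X,Y)=\Hom_{D^b(\ac)}(X,Y[i])$ for $X,Y\in\ac$. This is zero for $i<0$, equals $\Hom(X,Y)$ for $i=0$, and is the Yoneda extension group for $i>0$. The term $E_j$ of a complex $E$ sits in cohomological degree $j$, and differentials are usually denoted by $\partial$.

\section{Background and preliminaries}\label{sec:background}

\subsection{\texorpdfstring{$d$}{d}-cluster tilting subcategories}

Let $\mc$ be a subcategory of $\ac$. A \textit{left $\mc$-approximation} of $X\in\ac$ is a morphism $X\to M$ with $M\in\mc$ through which all morphisms from $X$ to objects of $\mc$ factor. Right approximations are dual, and $\mc$ is \textit{functorially finite} if all objects have approximations of both kinds. It is \textit{generating} (resp.\ \textit{cogenerating}) if every object is a quotient (resp.\ subobject) of an object of $\mc$.

\begin{definition}[\cite{Iyama,Jasso}]
The subcategory $\mc$ is \textit{$d$-cluster tilting} if it is functorially finite, generating and cogenerating, and
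\[
\mc=\{X\mid \Ext^i(X,\mc)=0 \text{ for } 0<i<d\}=\{X\mid \Ext^i(\mc,X)=0\text{ for } 0<i<d\}.
\]
\end{definition}

From now on, $\mc$ is $d$-cluster tilting. Consider a complex
\begin{equation}\label{eq:E}
E\colon\quad 0\to E_0\to E_1\to\cdots\to E_d\to E_{d+1}\to 0
\end{equation}
with terms in $\mc$. The part $E_1\to\cdots\to E_{d+1}$ is a \textit{$d$-cokernel} of $E_0\to E_1$ if
\[
0\to\Hom(E_{d+1},N)\to\cdots\to\Hom(E_1,N)\to\Hom(E_0,N)
\]
is exact for all $N\in\mc$. If, in addition, $0\to\Hom(N,E_0)\to\cdots\to\Hom(N,E_{d+1})$ is exact for all $N\in\mc$, then $E$ is a \textit{$d$-extension}. Since $\mc$ is generating and cogenerating, a $d$-extension is exact in $\ac$, so it has a class $[E]\in\Ext^d(E_{d+1},E_0)$.

Two $d$-extensions with the same end terms are \textit{equivalent} if there is a chain map between them which is the identity on the end terms. The direction of this map is immaterial \cite[Proposition 4.10]{Jasso}. Equivalent $d$-extensions have the same class.

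The next three lemmas are well known; see \cite{Iyama,JK} for the first, \cite[Proposition 3.17]{Jasso} for the second, and \cite[A.1]{Iyama} or \cite[Theorem 4.2]{EN} for the third. We include proofs to keep the paper self-contained.

\begin{lemma}\label{lem:les}
Let $E$ be an exact complex \eqref{eq:E} with terms in $\mc$, and let $N\in\mc$. There are exact sequences
\begin{gather}
0\to\Hom(N,E_0)\to\cdots\to\Hom(N,E_{d+1})\to\Ext^d(N,E_0)\to\Ext^d(N,E_1),\label{eq:cov}\\
0\to\Hom(E_{d+1},N)\to\cdots\to\Hom(E_0,N)\to\Ext^d(E_{d+1},N)\to\Ext^d(E_d,N),\label{eq:contra}
\end{gather}
with connecting maps $h\mapsto h^*[E]$ and $g\mapsto g_*[E]$. In particular, $E$ is a $d$-extension.
\end{lemma}

\begin{proof}
Cut $E$ into short exact sequences $0\to Z_j\to E_j\to Z_{j+1}\to0$ for $1\leq j\leq d$, with $Z_1=E_0$ and $Z_{d+1}=E_{d+1}$. Among the connecting maps
\[
\Hom(N,Z_{j+1})\to\Ext^1(N,Z_j)\to\cdots\to\Ext^j(N,Z_1),
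\]
all but the first are injective and all but the last are surjective, since $\Ext^i(N,\mc)=0$ for $0<i<d$. Hence
\[
0\to\Hom(N,Z_j)\to\Hom(N,E_j)\to\Hom(N,Z_{j+1})\to\Ext^j(N,E_0)\to\Ext^j(N,E_1)
\]
is exact. As $\Ext^j(N,E_0)=0$ for $j<d$, these sequences splice to \eqref{eq:cov}. The proof of \eqref{eq:contra} is dual.
\end{proof}

\begin{lemma}\label{lem:cores}
Let $C_1\in\ac$. For $j=1,\dots,d-1$, let $C_j\to L_j$ be any left $\mc$-approximation and let $C_{j+1}$ be its cokernel. Then $L_d=C_d$ lies in $\mc$, and the sequence
\[
0\to C_1\to L_1\to\cdots\to L_d\to0
\]
is exact and stays exact under $\Hom(-,N)$ for $N\in\mc$. In particular, if $C_1=\Coker f$ for a morphism $f$ in $\mc$, we obtain a $d$-cokernel of $f$, and a $d$-extension when $f$ is a monomorphism.
\end{lemma}

\begin{proof}
The approximations are monomorphisms because $\mc$ is cogenerating, and both exactness claims follow. For $0<i<d$ and $N\in\mc$, dimension shifting gives $\Ext^i(C_d,N)\cong\Ext^1(C_{d-i+1},N)$. This group vanishes since $C_{d-i}\to L_{d-i}$ is an approximation and $\Ext^1(L_{d-i},N)=0$. Thus $C_d\in\mc$.
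\end{proof}

\begin{lemma}\label{lem:realise}
For $X,Y\in\mc$, every element of $\Ext^d(Y,X)$ is the class of a $d$-extension.
\end{lemma}

\begin{proof}
Represent the element by an exact sequence $B$ in $\ac$ with $B_0=X$ and $B_{d+1}=Y$. For $j=d,\dots,2$ in turn, replace $B_j$ by an object of $\mc$ mapping onto it, and $B_{j-1}$ by the pullback. This preserves the class, so we may assume that only $B_1$ can lie outside $\mc$.

Take $0\to B_1\xrightarrow{u}L_1\xrightarrow{l}\cdots\xrightarrow{l}L_d\to0$ as in Lemma \ref{lem:cores}. As it stays exact under $\Hom(-,B_{j+1})$, we can successively choose $\varphi\colon L_j\to B_{j+1}$ for $1\leq j\leq d$ with $\varphi u=\partial$ and $\varphi l=\partial\varphi$. We get a complex
\[
0\to X\xrightarrow{u\partial}L_1\to L_2\oplus B_2\to\cdots\to L_d\oplus B_d\to Y\to0
\]
in $\mc$, whose unlabelled differentials are $\left(\begin{smallmatrix}-l&0\\ \varphi&\partial\end{smallmatrix}\right)$ with absent summands omitted. It contains $B$ as a subcomplex with the same end terms, and the quotient $L_1/B_1\to L_2\to\cdots\to L_d$ is acyclic. Hence it is exact and has the same class as $B$.
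\end{proof}

\subsection{\texorpdfstring{$d$}{d}-torsion classes and closure conditions}

\begin{definition}[{\cite[Definition 1.1]{Jorgensen}}]\label{def:torsion}
A subcategory $\uc\subseteq\mc$ is a \textit{$d$-torsion class} if each $M\in\mc$ occurs in a $d$-extension
\begin{equation}\label{eq:canonical}
0\to U_M\to M\to V_1\to\cdots\to V_d\to0
\end{equation}
such that $U_M\in\uc$ and $0\to\Hom(U,V_1)\to\cdots\to\Hom(U,V_d)\to0$ is exact for all $U\in\uc$.
\end{definition}

\begin{definition}[{\cite[Definitions 3.6 and 3.7]{AHJKPT1}}]
A subcategory $\uc\subseteq\mc$ is
\begin{enumerate}
\item \textit{closed under $d$-extensions} if each $d$-extension with end terms in $\uc$ is equivalent to one with all terms in $\uc$;
\item \textit{closed under $d$-quotients} if each morphism $N\to U$ with $N\in\mc$ and $U\in\uc$ has a $d$-cokernel with all terms in $\uc$.
\end{enumerate}
\end{definition}

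\section{Closure under \texorpdfstring{$d$}{d}-extensions and \texorpdfstring{$d$}{d}-quotients}\label{sec:closure}

Fix a subcategory $\uc\subseteq\mc$, and let $\Fac\uc$ consist of the quotients in $\ac$ of objects of $\uc$. If two subobjects of $M\in\mc$ lie in $\Fac\uc$, then so does their sum. Since $\ac$ is noetherian, $M$ therefore has a largest subobject in $\Fac\uc$, the trace $\iota\colon tM\hookrightarrow M$. Every morphism from an object of $\Fac\uc$ to $M$ lands in $tM$. In particular, each morphism $M\to M'$ in $\mc$ restricts to $tM\to tM'$.

We consider the two halves of condition (3) in Theorem \ref{intro:main} separately:
\begin{itemize}
\item[(Q)] $tM\in\uc$ for all $M\in\mc$.
\item[(E)] $\iota_*\colon\Ext^d(U,tM)\to\Ext^d(U,M)$ is injective for all $U\in\uc$ and $M\in\mc$.
\end{itemize}

\subsection{Closure conditions and the trace}

\begin{proposition}\label{prop:Q}
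The subcategory $\uc$ is closed under $d$-quotients if and only if \textup{(Q)} holds.
\end{proposition}

\begin{proof}
Suppose that $\uc$ is closed under $d$-quotients, and let $M\in\mc$. As $\mc$ is generating, there is an exact sequence
\[
N\xrightarrow{f}U\xrightarrow{p}tM\to0
\]
with $N\in\mc$ and $U\in\uc$. Let $g\colon U\to U'$ be the first morphism of a $d$-cokernel of $f$ with terms in $\uc$. Since $gf=0$, we have $g=ap$ for some $a\colon tM\to U'$. Since $\iota pf=0$ and $M\in\mc$, the morphism $\iota p$ factors through $g$. The resulting morphism $U'\to M$ lands in $tM$, so $p=bg$ for some $b\colon U'\to tM$. Now $bap=p$, whence $ba=1$. Thus $tM$ is a direct summand of $U'$ and lies in $\uc$.

Conversely, assume (Q). If $C\to L$ is a left $\mc$-approximation of an object $C\in\Fac\uc$, then so is the induced morphism $C\to tL$, and its cokernel is again in $\Fac\uc$. Given $f\colon N\to U$ with $N\in\mc$ and $U\in\uc$, we can thus apply Lemma \ref{lem:cores} to $\Coker f\in\Fac\uc$ with $L_1,\dots,L_{d-1}\in\uc$. The last term $L_d$ lies in $\mc\cap\Fac\uc$, so $L_d=tL_d\in\uc$ as well.
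\end{proof}

\begin{proposition}\label{prop:E}
Assume \textup{(Q)}. Then $\uc$ is closed under $d$-extensions if and only if \textup{(E)} holds.
\end{proposition}

\begin{proof}
Suppose that $\uc$ is closed under $d$-extensions, and let $\xi\in\Ext^d(U,tM)$ satisfy $\iota_*\xi=0$. By Lemma \ref{lem:realise} and closure, $\xi$ is the class of a $d$-extension $0\to tM\to E_1\to\cdots\to E_d\to U\to0$ with terms in $\uc$. By \eqref{eq:contra}, the inclusion $\iota$ extends to a morphism $E_1\to M$. This morphism lands in $tM$, so $tM\to E_1$ splits and $\xi=0$.

Conversely, assume (E), and let $U\in\uc$ and $M\in\mc$. The map $\Ext^i(U,tM)\to\Ext^i(U,M)$ is bijective for $i<d$: for $i=0$ this is the defining property of the trace, and otherwise both groups vanish. It is injective for $i=d$. The long exact sequence of $\Ext$ therefore gives
\begin{equation}\label{eq:vanish}
\Ext^i(U,M/tM)=0\qquad\text{for all } i<d.
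\end{equation}

Let $E$ be a $d$-extension with $E_0,E_{d+1}\in\uc$. The subcomplex $tE$ has all its terms in $\uc$ and has the same end terms as $E$. By Lemma \ref{lem:les}, it suffices to show that $tE$ is exact, as the inclusion $tE\to E$ is then an equivalence of $d$-extensions.

The quotient $F=E/tE$ is concentrated in degrees $1,\dots,d$. Since $E$ is exact, the short exact sequence $0\to tE\to E\to F\to0$ yields an isomorphism $tE\cong F[-1]$ in $D^b(\ac)$. By brutal truncation, $tE$ is an iterated extension of the objects $tE_p[-p]$ with $p\leq d+1$, and $F[-1]$ is an iterated extension of the objects $F_q[-q-1]$ with $q\geq1$. For such $p$ and $q$ we have $p-q-1<d$, so \eqref{eq:vanish} gives
\[
\Hom_{D^b(\ac)}\bigl(tE_p[-p],F_q[-q-1]\bigr)=\Ext^{p-q-1}(tE_p,E_q/tE_q)=0.
\]
Hence $\Hom_{D^b(\ac)}(tE,F[-1])=0$. The isomorphism $tE\cong F[-1]$ is thus the zero morphism, which means that $tE$ is exact.
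\end{proof}

\subsection{Characterising \texorpdfstring{$d$}{d}-torsion classes}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\uc$ is a $d$-torsion class.
\item $\uc$ is closed under $d$-extensions and $d$-quotients.
\item Conditions \textup{(Q)} and \textup{(E)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:Q} and \ref{prop:E} show that (2) and (3) are equivalent. For any $d$-extension \eqref{eq:canonical} with $U_M\in\uc$ and any $U\in\uc$, Lemma \ref{lem:les} gives an exact sequence
\begin{multline*}
\Hom(U,U_M)\xrightarrow{\alpha}\Hom(U,M)\to\Hom(U,V_1)\to\cdots\\
\cdots\to\Hom(U,V_d)\to\Ext^d(U,U_M)\xrightarrow{\beta}\Ext^d(U,M).
\end{multline*}
The exactness required in Definition \ref{def:torsion} thus says that $\alpha$ is surjective and $\beta$ is injective. Moreover, $\alpha$ is surjective for all $U\in\uc$ exactly when $U_M=tM$ as subobjects of $M$. So (1) implies (3). If (3) holds, then Lemma \ref{lem:cores} completes $\iota\colon tM\to M$ to a $d$-extension \eqref{eq:canonical}, for which $\alpha$ is surjective and $\beta$ is injective. This gives (1).
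\end{proof}

\begin{remark}
The noetherian hypothesis served only to define $tM$ for $M\in\mc$. If $M$ has a right $\uc$-approximation, its image is $tM$, and for a $d$-torsion class $U_M\to M$ is such an approximation. Hence, for an arbitrary essentially small abelian category $\ac$, the same proof shows that $\uc$ is a $d$-torsion class if and only if it is contravariantly finite in $\mc$ and closed under $d$-extensions and $d$-quotients.
\end{remark}

\begin{example}
We revisit the running example of \cite{AHJKPT1}. Let $A$ be the path algebra of $1\to2\to3$ modulo the path of length two, with simple modules $S_i$ and indecomposable projectives $P_i$. The subcategory $\mc=\add(S_3\oplus P_2\oplus P_1\oplus S_1)$ is $2$-cluster tilting, and
\[
E\colon\quad 0\to S_3\to P_2\to P_1\to S_1\to0
\]
is a $2$-extension. For $\uc=\add(S_3\oplus P_2)$, condition (Q) fails because $tP_1=S_2$. For $\uc=\add(S_3\oplus S_1)$, we have $tP_2=S_3$ and $tP_1=0$, so (Q) holds. However, (E) fails, as the non-zero class $[E]\in\Ext^2(S_1,tP_2)$ vanishes in $\Ext^2(S_1,P_2)$. Accordingly, $tE=(0\to S_3\to S_3\to0\to S_1\to0)$ is not exact.
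\end{example}

\subsection{Indecomposable end terms}

We finish with the proof of Theorem \ref{intro:indec}.

\begin{theorem}\label{thm:indec}
Let $\ac$ be a length category. If $\uc$ is closed under $d$-quotients and under $d$-extensions with indecomposable end terms, then it is closed under all $d$-extensions.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:Q} and \ref{prop:E}, condition (Q) holds and it is enough to verify (E). Suppose (E) fails for $M\in\mc$, and write $tM=X_1\oplus\cdots\oplus X_n$ with each $X_k$ indecomposable. Choose $U\in\uc$ and a non-zero $\xi\in\Ext^d(U,tM)$ with $\iota_*\xi=0$ such that $\xi$ has as few non-zero components $\xi_k\in\Ext^d(U,X_k)$ as possible. After restricting $\xi$ to a suitable summand and renumbering, we may assume that $U$ is indecomposable and $\xi_1\neq0$. By Lemma \ref{lem:realise} and the hypothesis, $\xi_1=[E]$ for a $d$-extension $E$ with terms in $\uc$. Let $p\colon E_d\to U$ be its last morphism. Then $p^*\xi_1=0$, so $p^*\xi$ has fewer non-zero components than $\xi$ and is still killed by $\iota_*$. Hence $p^*\xi=0$, and \eqref{eq:contra} gives $\xi=g_*[E]$ for some $g\colon X_1\to tM$. Since $(\iota g)_*[E]=0$, the morphism $\iota g$ extends to $E_1\to M$, again by \eqref{eq:contra}. This extension lands in $tM$, so $g$ itself extends to $E_1$. Therefore $\xi=g_*[E]=0$, a contradiction.
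\end{proof}

\end{document}
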